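\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\mathbb{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\FI}{\mathcal{J}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tower}{\textsf{L\'evy-Tower}}
\newcommand{\PTable}{\textsf{Phase-Table}}
\newcommand{\Mellin}{\textsf{L\'evy-Mellin}}

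\title{Tight Space Bounds for L\'evy-Khintchine Moment Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the characteristic exponent of a L\'evy process on $\R^d$, and let
$\x\in(\R^d)^n$ be given by a turnstile stream. Pettie and Wang showed that
$f(\x)=\sum_v f(\x(v))$ can be estimated with error $\epsilon|f(\x)|$ in
$O(\epsilon^{-2}\log^2 n)$ bits, under the promise that
$1\le|f(\x)|\le\operatorname{poly}(n)$. We strengthen their theorem and determine
the space complexity of the problem.
\begin{itemize}
\item We remove the promise and reduce the error to $\epsilon\Re f(\x)$. The
sketch consists of $O(\epsilon^{-2}\log(2+\epsilon^2n))$ subset sums of the
entries of $\x$ and does not depend on $f$.
\item With $w$-bit words and $|f(\x)|\in[1,R]$, where $R$ may be infinite, the
worst-case complexity is
$\Theta(\epsilon^{-2}w\min\{\log R,\,d\log(\epsilon^2n)\})$ bits, for $\epsilon$
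down to order $n^{-1/2}$. The lower bound applies to all one-pass algorithms.
\item For $d=1$, \emph{every} pure-jump process whose L\'evy measure has a finite
moment of some order in $(0,2)$ attains the worst case on real streams. For real
exponents with distinct power laws at zero and infinity we prove a dichotomy. They
attain the worst case if the power at zero is the larger one, and otherwise take
only $\Theta(\epsilon^{-2}w)$ bits. On integer streams all of these power-law
exponents take $\Theta(\epsilon^{-2}w)$ bits.
\end{itemize}
\end{abstract}

\section{Introduction}

Two designs recur in sketches for moment estimation. The sketches of Alon, Matias,
and Szegedy~\cite{AMS} and Indyk~\cite{Indyk} for
$F_\alpha(\x)=\sum_v|\x(v)|^\alpha$ keep one row of $O(\epsilon^{-2})$ registers.
Sketches for functions that are not homogeneous, such as the support
size~\cite{KNWb}, keep a \emph{tower} of about $\log n$ rows, one per sampling
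rate. Pettie and Wang~\cite{PW} explained both designs as simulations of L\'evy
processes, and built a tower for every such process. This paper asks how much space
these moments really need, and which processes need a tower at all.

\begin{definition}[$w$-bit streams]
The vector $\x\in(\R^d)^n$ starts at zero, and an update $(v,y)$ adds $y$ to
$\x(v)$. A \emph{real stream} with word size $w$ has at most $2^w$ updates, whose
coordinates lie in $2^{-w}\Z\cap[-2^w,2^w]$. It is an \emph{integer stream} if
these coordinates are integers.
\end{definition}

\begin{problem}[$f$-moment estimation]\label{prob}
Let $f$ be the characteristic exponent of a L\'evy process on $\R^d$. After one
pass over the stream, estimate $f(\x)=\sum_{v\in[n]}f(\x(v))$ to within
$\epsilon|f(\x)|$ with probability at least $1-\delta$.
\end{problem}

Throughout, $\delta\le1/100$, $2^{-w}\le\epsilon\le1/2$, $nd\le2^w$, and
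\[
k=\epsilon^{-2}\ln(1/\delta).
\]
The setting of~\cite{PW} is $w=\Theta(\log n)$ and $\delta=1/100$. As in that
paper, algorithms have a random oracle, and space is the number of bits retained
between updates. The closest earlier results are the following.

\begin{description}
\item[Towers.] The \Tower{}~\cite[Theorem 1]{PW} solves Problem~\ref{prob} with
$O(\epsilon^{-2}\log n)$ words if $|f(\x)|\in[1,\operatorname{poly}(n)]$. It is
built for one $f$. Wang~\cite{Wang} gave a sketch of the same size that does not
depend on $f$. It covers real exponents on one-dimensional integer streams,
provided the nonzero values of $f$ are not too small compared with the size of its
L\'evy measure. The heavy-hitter method of~\cite{BCWY} covers a different class of
functions and uses more logarithmic factors.
\item[Single rows.] For $\alpha\in(0,2]$, $O(kw)$ bits suffice for
$F_\alpha$~\cite{AMS,Indyk,KNWa}, and this is optimal in the usual parameter
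ranges~\cite{KNWa,JW}. One row also suffices for multidimensional symmetric stable
processes~\cite{PW}.
\item[Lower bounds.] On the integers, $\ind{z\ne0}$ agrees with a characteristic
exponent. Du, Mitzenmacher, Woodruff, and Yang~\cite{DMWY} proved that it needs
$\Omega(\epsilon^{-2}\log n\log w)$ bits. We know of no larger published bound for
Problem~\ref{prob}. It is a factor $\log n/\log\log n$ below the size of the
\Tower.
\end{description}

\subsection{The Height of a Tower and the Length of a Register}

Every exponent is a mixture of the harmonics $1-e^{i\ip{s,z}}$, plus linear and
quadratic terms. Following Wang~\cite{Wang}, who builds on Cohen~\cite{Cohen}, we
estimate each harmonic moment and integrate. Our new step is to estimate the whole
complex harmonic moment with expected error proportional to its real part, however
small that is. Real parts are non-negative, so these errors can be integrated with
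no assumption on $f$ or $\x$.

For the lower bounds we insert $N$ random vectors and then cancel almost all of
their sum. To resolve the sum at unit scale, an algorithm has to resolve individual
summands at many finer scales. We measure resolution by Fisher information. Each
level of the tower forces $\Omega(k)$ units of it at each of $\Omega(\log N)$
scales, and de Bruijn's identity converts the total into bits.

For some processes the tower can be avoided. If a L\'evy density is a power law
times a periodic function of $\ln s$, then a change of time scale can be absorbed
by rescaling the register at query time. One row of such processes estimates the
complex moments $\sum_v|\x(v)|^{\alpha+i\xi}$, from which Mellin inversion
recovers $f(\x)$.

\subsection{New Results}

\begin{theorem}[Upper bounds, Section~\ref{sec:upper}]\label{thm:upper}
Let $f:\R^d\to\C$ be any characteristic exponent.
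\begin{enumerate}
\item[(a)] The \PTable{} is a linear sketch that does not depend on $f$. It stores
$O(k\log(2+\epsilon^2n))$ subset sums of the entries of $\x$, hence
$O(kwd\log(2+\epsilon^2n))$ bits. For every $\x$, with probability $1-\delta$,
\[
\big|\widehat{f(\x)}-f(\x)\big|\le\epsilon\Re f(\x).
\]
\item[(b)] For $R\ge2$ there is a mergeable sketch of $O(kw\log R)$ bits that has
error at most $\epsilon\max\{1,\Re f(\x)\}$ with probability $1-\delta$ whenever
$|f(\x)|\le R$.
\end{enumerate}
\end{theorem}

Part (b) contains the theorem of Pettie and Wang, and its error can be polynomially
smaller. For example, if $f(z)=1-e^{iz}$ and all entries equal $n^{-1/2}$, then
$|f(\x)|\approx\sqrt n$ whereas $\Re f(\x)\approx1/2$.

The lower bounds hold in the range
\begin{equation}\label{eq:range}
\epsilon\le1/C,\qquad n\ge Ck,\qquad w\ge C\log(nd),
\end{equation}
where $C$ is a sufficiently large constant. When $n<Ck$, the whole vector fits in
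$O(kd)$ words.

\begin{theorem}[Worst-case lower bound, Section~\ref{sec:worst}]\label{thm:worst}
There is an absolute constant $C$ such that, under~\eqref{eq:range} and for every
$R\in[C,\infty]$, some real characteristic exponent $f$ on $\R^d$ requires
\[
\Omega\big(kw\min\{\log R,\ d\log(n/k)\}\big)
\]
bits for Problem~\ref{prob}, even under the promise $|f(\x)|\in[1,R]$.
\end{theorem}

If $\ln(1/\delta)\le\epsilon\sqrt n$, then
$\sqrt{\epsilon^2n}\le n/k\le\epsilon^2n$, so the two theorems match. For
$\delta=1/100$ this condition follows from~\eqref{eq:range}.

\begin{corollary}
Assume~\eqref{eq:range}, $R\ge C$, and $\ln(1/\delta)\le\epsilon\sqrt n$. The
worst-case space complexity of Problem~\ref{prob} under the promise
$|f(\x)|\in[1,R]$ is
\[
\Theta\big(\epsilon^{-2}\log(1/\delta)\cdot w\cdot
\min\{\log R,\ d\log(\epsilon^2n)\}\big).
\]
\end{corollary}

In particular, the factor $d$ in Theorem~\ref{thm:upper}(a) is necessary. The next
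two theorems concern a fixed process on $\R$. Their constants, including $C$, may
depend on $f$.

\begin{theorem}[Processes that need a tower, Section~\ref{sec:each}]\label{thm:each}
Let $f$ be the exponent of a L\'evy process on $\R$ with no Gaussian part. Suppose
its L\'evy measure satisfies $0<\int|s|^\beta\nu(ds)<\infty$ for some
$\beta\in(0,2)$. Under~\eqref{eq:range}, Problem~\ref{prob} requires
$\Omega(kw\log(n/k))$ bits on real streams, even if $|f(\x)|\in[1,Cn]$. For the
Poisson exponents $1-e^{iz}$ and $1-\cos z$, the same bound holds on integer
streams.
\end{theorem}

\begin{definition}[indices]
Let $f$ be a real exponent on $\R$ that is positive and $C^3$ on $(0,\infty)$. It
has \emph{index $\alpha\in(0,2]$ at infinity} if, for some $c,\eta>0$, the function
$u\mapsto e^{-\alpha u}f(e^u)-c$ and its first three derivatives are
$O(e^{-\eta|u|})$ as $u\to+\infty$. The \emph{index at zero} is defined in the same
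way with $u\to-\infty$.
\end{definition}

\begin{theorem}[Dichotomy, Section~\ref{sec:mellin}]\label{thm:dich}
Assume~\eqref{eq:range} and $\ln(1/\delta)\le\epsilon\sqrt n$. Let $f$ have index
$\alpha_\infty$ at infinity.
\begin{enumerate}
\item[(a)] On integer streams, Problem~\ref{prob} has space complexity
$\Theta(kw)$.
\item[(b)] Suppose $f$ also has index $\alpha_0$ at zero. On real streams the
complexity is $\Theta(kw)$ if $\alpha_0<\alpha_\infty$, and
$\Theta(kw\log(n/k))$ if $\alpha_0>\alpha_\infty$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
\textsf{Process}&\textsf{Exponent}&\textsf{Integer streams}&\textsf{Real streams}\\
\hline\hline
Poisson&$1-e^{iz}$&$\log^2n$&$\log^2n$\\
Gamma&$\ln(1-iz)$&not determined&$\log^2n$\\
Normal inverse Gaussian&$\sqrt{1+z^2}-1$&$\log n$&$\log^2n$\\
Meixner&$\ln\cosh z$&$\log n$&$\log^2n$\\
Stable plus Meixner&$|z|^{1/2}+\ln\cosh z$&$\log n$&$\log n$\\
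\hline
\end{tabular}
\caption{Tight bounds in units of $\epsilon^{-2}$ bits, for $w=C\log n$,
$\delta=1/100$, and $\epsilon\ge n^{-0.49}$. The \Tower{} gives the upper bound
$\log^2n$ in each entry.}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} collects the facts that we quote.
Section~\ref{sec:upper} presents the \PTable{} and its estimator.
Section~\ref{sec:lower} proves both lower bounds from one information inequality.
Section~\ref{sec:mellin} presents the \Mellin{} sketch and the dichotomy.
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries: Characteristic Exponents and Fisher Information}
\label{sec:prelim}

\subsection{Characteristic Exponents}

The exponent $f$ of a L\'evy process $X$ satisfies
$\E e^{i\ip{z,X_t}}=e^{-tf(z)}$. By the L\'evy-Khintchine
theorem~\cite[Theorem 8.1]{Sato}, the exponents are exactly the functions
\begin{equation}\label{eq:lk}
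f(z)=\tfrac12\ip{z,Az}-i\ip{\gamma,z}
+\int\big(1-e^{i\ip{s,z}}+i\ip{s,z}\ind{|s|<1}\big)\,\nu(ds),
\end{equation}
where $A\succeq0$, $\gamma\in\R^d$, $\nu(\{0\})=0$, and
$\int\min\{1,|s|^2\}\,\nu(ds)<\infty$. In particular $\Re f\ge0$ and
$f(-z)=\overline{f(z)}$.

We write $\Log$ for the principal logarithm and $\var Y=\E|Y-\E Y|^2$. Medians of
complex numbers are taken separately in the real and imaginary parts.

\subsection{Fisher Information}

Information is measured in nats, and $\ent$ denotes differential entropy. For
$X\in\R^m$ with density $p$ and for $B\subseteq[m]$, put
\[
\FI_B(X)=\sum_{v\in B}\E\big(\partial_v\ln p(X)\big)^2.
\]
The conditional version $\FI_B(X\mid\Pi)$ averages this over the conditional laws
of $X$. We only apply $\FI_B$ to a vector of finite variance plus an independent
nondegenerate Gaussian, so all densities are smooth and all quantities are finite.
Let $G_B$ be an independent vector that is standard Gaussian on $B$ and zero
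elsewhere.

\begin{description}
\item[(F1) De Bruijn's identity~\cite{Stam}.]
$\frac{d}{dt}\ent(X+\sqrt t\,G_B)=\frac12\FI_B(X+\sqrt t\,G_B)$.
\item[(F2) Convolution inequalities~\cite{Stam}.] For independent summands,
$\FI_B(X+X')\le\FI_B(X)$ and
$\FI_B(X_1+\dots+X_\ell)\le\ell^{-2}\sum_p\FI_B(X_p)$. Both follow from Jensen's
inequality, since the score of a sum is the conditional expectation of the score of
any summand, and scores have mean zero.
\item[(F3) Strong data processing.] Let $U$ be a standard Gaussian vector and let
$M$ be jointly distributed with it. Let $U'=\rho U+\sqrt{1-\rho^2}\,U''$, where
$U''$ is standard Gaussian and independent of $(U,M)$. Then
$I(U';M)\le\rho^2I(U;M)$. This is the decay of relative entropy along the
Ornstein-Uhlenbeck semigroup, given by Gross's inequality~\cite{Gross}, applied to
the law of $U$ given $M$. See also~\cite{HLPS}.
\item[(F4) Testing~\cite[Lemma 2.6]{Tsy}.] The two error probabilities of any test
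between $P$ and $Q$ sum to at least $\frac12e^{-D(P\|Q)}$.
\end{description}

\section{The \PTable{} Sketch}\label{sec:upper}

\subsection{Estimation by Unwrapping}

Let $\Psi\in\C$ be unknown, with $F=\Re\Psi\ge0$. Let $q_j=2^{-j}q_0$ for
$0\le j\le J$, where $q_J|\Psi|\le1/8$. We observe
\[
Y_j=e^{-q_j\Psi}(1+\Delta_j),\qquad|Y_j|\le1,
\]
where the random errors $\Delta_j$ may be dependent. The estimator of~\cite{PW}
stops once $Y_j$ moves away from $1$. Ours continues until $|Y_j|$ moves away from
$1$. It chooses the branch of each logarithm from the preceding level, as in
Kitaev's phase estimation~\cite{Kitaev}.

\begin{definition}[\textsf{Unwrap}]
Set $\Psi_{J+1}=0$. For $j=J,J-1,\dots,0$, if $|Y_j|<e^{-1/2}$ then stop and return
$\Psi_{j+1}$. Otherwise set
\[
\Psi_j=\Psi_{j+1}-q_j^{-1}\Log\big(Y_je^{q_j\Psi_{j+1}}\big).
\]
If the loop finishes, return $\Psi_0$.
\end{definition}

Call level $j$ \emph{light} if $q_jF\le2$. Call a light level \emph{critical} if
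$j=0$ or $q_jF>1/8$. There are at most five critical levels.

\begin{lemma}\label{lem:unwrap}
Let $b\ge1$ and $H\ge F$. Suppose that
\begin{enumerate}
\item[(i)] $\pr(|\Delta_j|>1/20)=O(q_jF/b)$ at every light level, and
\item[(ii)] $\E|\Delta_j|=O(q_jH/\sqrt b)$ at every critical level.
\end{enumerate}
Let $\widehat\Psi$ be the median of the outputs of \textsf{Unwrap} on three
independent copies of $(Y_j)$. Then $\E|\widehat\Psi-\Psi|=O(H/\sqrt b)$.
\end{lemma}

\begin{proof}
Consider one copy. Whenever $\Psi_j$ is computed we have $e^{-q_j\Psi_j}=Y_j$, so
$q_j\Re\Psi_j\in[0,1/2]$. Hence the logarithm in each step has real part in
$[-1/2,1]$, and for all values of the errors
\begin{equation}\label{eq:step}
|\Psi_j-\Psi_{j+1}|\le\sqrt{1+\pi^2}/q_j\le4/q_j.
\end{equation}

Call a light level \emph{bad} if $|\Delta_j|>1/20$, and \emph{good} otherwise. At a
good level the procedure continues if $q_jF\le1/4$ and stops if $q_jF>1$. Level $J$
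is light. If some level is not light, then the last light level has $q_jF>1$. So
all levels visited before the first bad one are good.

Up to and including the first bad level, the invariant
$q_j|\Psi_{j+1}-\Psi|\le1$ holds on entering level $j$. It holds for $j=J$ by
assumption. If it holds at a good level where the procedure continues, then the
principal logarithm equals $q_j(\Psi_{j+1}-\Psi)+\Log(1+\Delta_j)$. Therefore
\begin{equation}\label{eq:err}
|\Psi_j-\Psi|=|\Log(1+\Delta_j)|/q_j\le2|\Delta_j|/q_j,
\end{equation}
which gives the invariant at level $j-1$.

Fix $\lambda>0$. If no bad level is visited, the output is $\Psi_j$ for a critical
$j$. By~\eqref{eq:err}, (ii), and Markov's inequality, the probability that this
happens with error above $\lambda$ is $O(H/(\lambda\sqrt b))$. If the first bad
level visited is $j$, then the invariant and~\eqref{eq:step} bound the error by
$1/q_j+\sum_{j'\le j}4/q_{j'}\le9/q_j$. This exceeds $\lambda$ only if
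$q_j<9/\lambda$. By (i), some such level is bad with probability
$O(F/(\lambda b))$.

Thus one copy has error above $\lambda$ with probability
$O(H/(\lambda\sqrt b))$. For the real or imaginary part of the median to err by
more than $\lambda$, two copies must do so. This has probability
$O(H^2/(\lambda^2b))$. Integrating the minimum of this bound and $1$ over
$\lambda$ proves the lemma.
\end{proof}

\subsection{\PTable{} Sketches}

\begin{definition}[\PTable]
Let $b\ge8$ and $J=\max\{0,\lceil\log_2(16n/b)\rceil\}$. Each $v\in[n]$ is hashed
to a uniform column $\mathrm{col}(v)\in[b]$ and a depth $\mathrm{dep}(v)$ with
$\pr(\mathrm{dep}(v)\ge j)=2^{-j}$, all independently. For $0\le j\le J$ and
$c\in[b]$, store
\[
T_{j,c}=\sum_{v:\ \mathrm{col}(v)=c,\ \mathrm{dep}(v)\ge j}\x(v)\ \in\R^d.
\]
\end{definition}

This is the familiar layout of subsampled buckets, as in~\cite{KNWb}. We use no
random signs, which would erase the imaginary part of the moment. We also do not
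Poissonize, so row $0$ is an exact partition of the input. This produces the
cancellation in~\eqref{eq:var} below that handles arbitrarily small moments.

Fix a frequency $s\in\R^d$ and define
\[
z_v=1-e^{i\ip{s,\x(v)}},\qquad
\Psi(s)=\sum_vz_v,\qquad
q_j=\frac{2^{-j}}b,\qquad
Y_j=\frac1b\sum_{c\in[b]}e^{i\ip{s,T_{j,c}}}.
\]

\begin{lemma}\label{lem:table}
These observations satisfy the hypotheses of Lemma~\ref{lem:unwrap} with
$\Psi=\Psi(s)$ and $H=F=\Re\Psi(s)$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Since $|\Psi|\le2n$, we have $q_J|\Psi|\le1/8$. Fix a light level $j$, and write
$q=q_j$ and $a_v=\Re z_v=|z_v|^2/2$. Because $|\Log(1-y)+y|\le|y|^2$ for
$|y|\le1/2$,
\[
\E Y_j=\prod_v(1-qz_v)=e^{-q\Psi+\kappa},
\qquad|\kappa|\le2q^2F\le2qF/b.
\]
So $|\E\Delta_j|=|e^\kappa-1|=O(qF/b)$. For distinct columns $c,c'$,
\[
\E e^{i\ip{s,T_{j,c}-T_{j,c'}}}=\prod_v(1-2qa_v)=:e^{-u}.
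\]
Here $0\le u\le4qF$, since $2qa_v\le1/2$. Bernoulli's inequality gives
\[
|\E Y_j|^2=\prod_v\big(1-2q(1-q)a_v\big)\ge e^{-(1-q)u}\ge e^{-u}(1+qu).
\]
Consequently
\begin{equation}\label{eq:var}
\var Y_j=\frac1b+\Big(1-\frac1b\Big)e^{-u}-|\E Y_j|^2
\le\frac{1-e^{-u}}b-que^{-u}.
\end{equation}
The right side is always at most $u/b$. When $j=0$ we have $q=1/b$, and it equals
$(1-e^{-u}-ue^{-u})/b\le u^2/(2b)$.

Now $\E|\Delta_j|^2=e^{2qF}\var Y_j+|\E\Delta_j|^2$. This is $O(qF/b)$, which gives
(i), and gives (ii) when $qF>1/8$. For $j=0$ it is $O((qF)^2/b)$, which gives the
remaining case of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Keep three independent tables. Row $0$ determines $\Sigma=\sum_v\x(v)$. Write
$A=\sum_r\omega_r\omega_r^{\mathsf T}$ and $Q_r=\sum_v\ip{\omega_r,\x(v)}^2$.
Summing~\eqref{eq:lk} over $v$ gives
\begin{equation}\label{eq:sum}
f(\x)=\frac12\sum_rQ_r-i\ip{\gamma,\Sigma}
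+\int\big(\Psi(s)+i\ip{s,\Sigma}\ind{|s|<1}\big)\,\nu(ds).
\end{equation}
Lemmas~\ref{lem:unwrap} and~\ref{lem:table} give estimates $\widehat\Psi(s)$, Borel
in $s$, with $\E|\widehat\Psi(s)-\Psi(s)|=O(\Re\Psi(s)/\sqrt b)$.

For $Q_r$ we use the estimator of Thorup and Zhang~\cite{TZ}. With
$y_v=\ip{\omega_r,\x(v)}$, it is
\[
\widehat Q_r=\frac{b\sum_c\ip{\omega_r,T_{0,c}}^2-\ip{\omega_r,\Sigma}^2}{b-1}
=Q_r+\frac2{b-1}\sum_{v<v'}y_vy_{v'}
\big(b\,\ind{\mathrm{col}(v)=\mathrm{col}(v')}-1\big).
\]
The factors in parentheses are uncorrelated, with mean $0$ and variance $b-1$. So
$\E|\widehat Q_r-Q_r|=O(Q_r/\sqrt b)$.

Define $\widehat{f(\x)}$ by substituting these estimates into~\eqref{eq:sum}. By
Tonelli's theorem the integral converges absolutely almost surely, and
\[
\E\big|\widehat{f(\x)}-f(\x)\big|
=O(b^{-1/2})\Big(\frac12\sum_rQ_r+\int\Re\Psi(s)\,\nu(ds)\Big)
=O(b^{-1/2})\Re f(\x).
\]
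Take $b=\Theta(\epsilon^{-2})$, apply Markov's inequality, and return the median of
$O(\log(1/\delta))$ repetitions. Each coordinate of each subset sum occupies $O(w)$
bits.

(b) We use the registers of the \Tower{} with the new estimator. Let $q_j=2^{-j}$
and $J=\lceil\log_2(8R)\rceil$. At level $j$ keep $b$ independent copies of
$\sum_v\ip{\x(v),X^{(v)}_{q_j}}$ modulo $2\pi$, where the $X^{(v)}$ are independent
processes with exponent $f$. Let $Y_j$ be the average of the corresponding points
on the unit circle. With $\Psi=f(\x)$ we have $\E Y_j=e^{-q_j\Psi}$, and at light
levels
\[
\E|\Delta_j|^2=(e^{2q_jF}-1)/b=O(q_jF/b).
\]
Hence (i) holds even with $1/40$ in place of $1/20$, and (ii) holds with
$H=\max\{1,F\}$.

Round the contribution of each update to $w+O(\log b)=O(w)$ bits. This changes
$\Delta_j$ by at most $1/(40\sqrt b)$ at light levels. Condition (i) is preserved.
So is (ii), because $q_jH\ge1/8$ at critical levels. Apply
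Lemma~\ref{lem:unwrap} and amplify as in (a).
\end{proof}

\section{Lower Bounds and Fisher Information}\label{sec:lower}

Inserting many random vectors and then cancelling their sum is the method behind
reductions from streaming algorithms to linear sketches~\cite{LNW,HLY}. Jiang, Liu,
and Yu recently gave such a reduction for polynomial-length streams, which for
smooth problems charges logarithmically many bits per row; see the account
in~\cite{Yang}. Summing information over scales appears in~\cite{BGW,BZ}. The use
of (F3) for correlation testing is due to Hadar, Liu, Polyanskiy, and
Shayevitz~\cite{HLPS}. Our argument combines these themes but does not pass through
a linear sketch.

\subsection{A Direct Sum Inequality}

Let $B_1,\dots,B_L\subseteq[m]$ be disjoint blocks and let $\tau_1,\dots,\tau_L>0$.
Write $P_{j,r}$ for the centered product Gaussian law on $\R^m$ with variance
$(3-2r)\tau_j$ on $B_j$ and variance $\tau_j$ elsewhere.

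\begin{lemma}\label{lem:info}
Let $N\ge8$, $\sigma^2\ge m$, $\rho\in(0,1)$, and $\tau_j\in[1,\sqrt N]$ for all
$j$. Let $Z_1,\dots,Z_N$ be i.i.d.\ $\mathcal N(0,\sigma^2I_m)$ with sum $W$. Let
$\Pi$ be a random variable given which the $Z_p$ remain independent.

Suppose that for every $j$ some test observes $(\Pi,W-\y)$, where $\y$ is
independent of $(Z_1,\dots,Z_N,\Pi)$, and distinguishes $\y\sim P_{j,0}$ from
$\y\sim P_{j,\rho}$ with both error probabilities at most $2\delta$. Then
\[
\bar I:=\frac1N\sum_{p=1}^NI(Z_p;\Pi)\ \ge\ \frac{L\ln(1/\delta)\ln N}{16\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $G$ be an independent standard Gaussian vector in $\R^m$, and put
\[
\bar\FI_B(t)=\frac1N\sum_p\FI_B(Z_p+\sqrt t\,G\mid\Pi).
\]

\emph{Step 1: choosing a scale.} We have
\[
\ent(Z_p+\sqrt t\,G\mid\Pi)
=\frac m2\ln\big(2\pi e(\sigma^2+t)\big)-I(Z_p+\sqrt t\,G;\Pi).
\]
As $t$ goes from $N^{-1/2}$ to $1$, this grows by at most $1/2+I(Z_p;\Pi)$. By
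(F1), $\int_{N^{-1/2}}^1\bar\FI_{[m]}(t)\,dt\le2\bar I+1$. The integral of $dt/t$
over this interval is $\frac12\ln N$. So we can fix $t\in[N^{-1/2},1]$ with
\begin{equation}\label{eq:scale}
\sum_jt\,\bar\FI_{B_j}(t)\le\frac{4\bar I+2}{\ln N}.
\end{equation}

\emph{Step 2: passing to the sum.} Fix $j$, and write $B=B_j$ and $\tau=\tau_j$.
Let $\ell=\lfloor\tau/t\rfloor$, so that $1\le\ell\le N$ and $\tau/\ell\le2t$.
Choose the $\ell$ indices $p$ with the smallest values of
$\FI_B(Z_p+\sqrt t\,G\mid\Pi)$. Given $\Pi$, the vector $W+\sqrt\tau\,G$ is
distributed as the sum of $Z_p+\sqrt t\,G_p$ over these indices, plus an
independent remainder. Here the $G_p$ are independent copies of $G$. By (F2),
\begin{equation}\label{eq:stam}
\tau\,\FI_B(W+\sqrt\tau\,G\mid\Pi)\le\frac\tau\ell\,\bar\FI_B(t)
\le2t\,\bar\FI_B(t).
\end{equation}

\emph{Step 3: using the test.} Let $U$ be an independent standard Gaussian vector
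supported on $B$, and let $V=W+\sqrt\tau\,(G+U)$. By (F1), (F2),
and~\eqref{eq:stam},
\begin{align*}
I(U;\Pi,V)&=\ent(V\mid\Pi)-\ent(W+\sqrt\tau\,G\mid\Pi)\\
&=\frac12\int_0^\tau\FI_B(W+\sqrt\tau\,G+\sqrt s\,U\mid\Pi)\,ds
\ \le\ t\,\bar\FI_B(t).
\end{align*}
For $r\in\{0,\rho\}$ let $U'=rU+\sqrt{1-r^2}\,U''$, where $U''$ is a fresh copy of
$U$. Then $V-\sqrt\tau\,U'=W-\y$, where $\y=-\sqrt\tau\,(G+U-U')$ has law $P_{j,r}$
and is independent of $(Z_1,\dots,Z_N,\Pi)$. So the test distinguishes the two laws
of the pair $((\Pi,V),U')$.

The law for $r=0$ is the product of the marginals of the law for $r=\rho$. Their
divergence is therefore $I(U';\Pi,V)$, computed at $r=\rho$. By (F4) and (F3),
\[
\frac12\ln\frac1\delta\le\ln\frac1{8\delta}\le I(U';\Pi,V)
\le\rho^2\,t\,\bar\FI_{B_j}(t).
\]
Summing over $j$ and using~\eqref{eq:scale} gives
$\bar I\ge\frac18L\rho^{-2}\ln(1/\delta)\ln N-\frac12$. The first term is at least
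$1$, so the lemma follows.
\end{proof}

\subsection{From Streaming Algorithms to Tests}\label{sec:reduction}

Assume~\eqref{eq:range} and fix an $S$-bit algorithm. Set
$N=2^{\lfloor w/4\rfloor}$ and $\sigma^2=nd$. We use some of the $nd$ scalar
coordinates of $\x$ and leave the others at zero. Let $\Lambda$ be a diagonal matrix
with entries in $(0,1]$, and let $[\cdot]$ round each coordinate to the nearest
allowed update value.

Feed the algorithm $[\Lambda Z_1],\dots,[\Lambda Z_N]$, using at most $n$ updates
for each. Let $\Pi$ consist of all the algorithm's randomness and its $N$ states
after these batches. Once the randomness is fixed, the inputs that produce a given
sequence of states form a product set. So the $Z_p$ are independent given $\Pi$.
They are also independent of each other and of the randomness, whence
\begin{equation}\label{eq:space}
\frac1N\sum_pI(Z_p;\Pi)\le\frac1NI(Z_1,\dots,Z_N;\Pi)\le S.
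\end{equation}

A test that sees $(\Pi,W-\y)$ can resume the algorithm and feed it
$-[\Lambda(W-\y)]$. The stream has at most $(N+1)n\le2^{w-1}$ updates and is
independent of the algorithm's randomness.

Say that \emph{overflow} occurs if a coordinate of some $Z_p$, of $W$, or of
$W-\y$ exceeds $2^{w-1}$ in magnitude. These are at most $2^w$ Gaussians, each of
variance at most $Nnd+3\sqrt N\le2^{w/2}$. So overflow has probability at most
$2^{w+1}e^{-2^w}\le e^{-n}/2\le\delta/2$. Without overflow, the total rounding error
in each coordinate is at most $(N+1)2^{-w}\le2^{-w/2}$.

In both applications, the smallest block has size $n_0=\lceil C_0k\rceil$ for a
large absolute constant $C_0$. The test compares the algorithm's output with the
midpoint of two known means. It errs only if the algorithm fails, overflow occurs,
or a concentration bound of failure probability $\delta/2$ is violated. Its error
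is thus at most $2\delta$.

\subsection{The Worst Case}\label{sec:worst}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
We use geometrically growing groups, as in the augmented indexing arguments
of~\cite{KNWa,DMWY}. Let $L_0=\lfloor\log_2(n/n_0)\rfloor=\Omega(\log(n/k))$, and
take the compound Poisson exponent
\[
f(z)=\sum_{a=1}^d\frac{4\cdot2^{(a-1)L_0}}{n_0}\,(1-\cos z_a).
\]
Among the $n$ scalar coordinates belonging to attribute $a$, choose disjoint groups
of sizes $2^ln_0$ for $0\le l<L_0$. Give such a group the number $g=(a-1)L_0+l$.
The coefficients of its coordinates in $f(\x)$ sum to $M_g=4\cdot2^g$. We use the
groups with
\[
0\le g<L:=\min\{dL_0,\lfloor\log_2(R/8)\rfloor\}.
\]
Construct $\Pi$ as above with $\Lambda=I$.

Fix $g$. Write $Z_{p,g}$ and $Z_{p,>g}$ for the restrictions of $Z_p$ to group $g$
and to the later groups, and put $\Pi_g=(\Pi,(Z_{p,>g})_p)$. The vectors $Z_{p,g}$
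are independent given $\Pi_g$. We apply Lemma~\ref{lem:info} to them, with one
block consisting of the whole group, $\tau=1$, and $\rho=100\epsilon$.

The test cancels the later groups exactly, which it can do from $\Pi_g$. On group
$g$ it feeds $-[\sum_pZ_{p,g}-\y]$. It leaves the earlier groups as they are. Apart
from rounding, the final vector $\x$ equals the vector $\x^*$ that is $W$ on the
earlier groups, $\y$ on group $g$, and zero on the later groups.

The moment $f(\x^*)$ is a sum of independent bounded terms. Their squared ranges sum
to at most $4\sum_{g'\le g}M_{g'}^2/n_0\le6M_g^2/n_0$. By Hoeffding's inequality,
$f(\x^*)$ is within $\epsilon M_g$ of its mean $\mu_r$ except with probability
$\delta/2$. Group $g$ contributes $M_g(1-e^{-(3-2r)/2})$ to $\mu_r$, and the other
contributions do not depend on $r$. Hence
\[
\mu_r\ge0.6M_g,\qquad
\mu_0-\mu_\rho=M_ge^{-3/2}(e^\rho-1)\ge20\epsilon M_g.
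\]
Rounding changes the moment by at most $2M_g2^{-w/2}\le\epsilon M_g$. So
$1\le f(\x)\le4M_g\le R$, and the promise holds. A correct output is within
$6\epsilon M_g$ of $\mu_r$, so the test succeeds. Lemma~\ref{lem:info} gives
\[
\frac1N\sum_pI(Z_{p,g};\Pi_g)=\Omega(kw).
\]

Given $\Pi$, the vector $Z_p$ is independent of the other batches. Also $Z_{p,g}$
is independent of $Z_{p,>g}$. Therefore
$I(Z_{p,g};\Pi_g)=I(Z_{p,g};\Pi\mid Z_{p,>g})$. By the chain rule these terms sum
over $g$ to $I(Z_p;\Pi)$. Now~\eqref{eq:space} gives $S=\Omega(kwL)$.
\end{proof}

\subsection{Processes with a Finite Fractional Moment}\label{sec:each}

An unbounded $f$ does not allow us to leave the earlier groups uncancelled.
Instead we choose a single noise profile $\Lambda$ such that each block carries a
constant fraction of the moment at its own scale.

\begin{proof}[Proof of Theorem~\ref{thm:each}]
The vector $(\x,-\x)$ has moment $2\Re f(\x)$. After halving $n$, doubling the
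number of updates, and rescaling $\nu$, we may thus assume
$f(z)=\int(1-\cos sz)\,\nu(ds)$. For a standard Gaussian $g$, define the increasing
function
\[
\phi(a)=\E f(ag)=\int(1-e^{-a^2s^2/2})\,\nu(ds),\qquad a\ge0.
\]
Split the sum $\sum_{t\in\Z}2^{-t}\min\{1,2^{2t/\beta}s^2\}$ at the point where
$2^{t/\beta}|s|=1$. Since $\beta<2$, both parts are convergent geometric series,
and the sum is $O(|s|^\beta)$. It follows that
\[
K:=\sum_{t\in\Z}2^{-t}\phi\big(\sqrt3\cdot2^{t/\beta}\big)<\infty.
\]

Let $L=\lfloor\log_2(n/n_0)\rfloor$. For $0\le l<L$ choose disjoint blocks $B_l$ of
size $n_l=2^ln_0$. Let $\Lambda$ equal $2^{-l/\beta}$ on $B_l$, and let
$\tau_l=2^{2l/\beta}$. By~\eqref{eq:range},
$1\le\tau_l\le n^{2/\beta}\le\sqrt N$. We construct the test for block $j$.

\emph{Means.} Under $P_{j,r}$, the coordinates of $\Lambda\y$ have standard
deviation $2^{(j-l)/\beta}$ on $B_l$ for $l\ne j$, and $\sqrt{3-2r}$ on $B_j$. So
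$\mu_r=\E f(\Lambda\y)$ satisfies $\phi(1)n_j\le\mu_r\le Kn_j$. Moreover,
\[
\mu_0-\mu_\rho=n_j\int e^{-3s^2/2}(e^{\rho s^2}-1)\,\nu(ds)\ge c\rho n_j,
\qquad c:=\int s^2e^{-3s^2/2}\,\nu(ds)>0.
\]

\emph{Concentration.} We have
$1-\cos(ug)\le\min\{2,u^2g^2/2\}\le4(1+g^2)(1-e^{-u^2/2})$, so
$f(ag)\le4(1+g^2)\phi(a)$. Thus each term of $f(\Lambda\y)$ has subexponential norm
at most an absolute constant times its mean. These means sum to at most $Kn_j$.
Each is shared by at least $n_0$ terms, so each is at most $Kn_j/n_0$. Bernstein's
inequality~\cite[Theorem 2.8.1]{Ver} gives
\[
\pr\big(|f(\Lambda\y)-\mu_r|>\epsilon Kn_j\big)
\le2e^{-\Omega(\epsilon^2n_0)}\le\delta/2.
\]

\emph{Rounding.} Since
$f(\x-\x')=\frac12\sum_v\int|e^{is\x(v)}-e^{is\x'(v)}|^2\,\nu(ds)$, the square root
of the moment satisfies the triangle inequality. Also
$f(z)\le2|z|^\beta\int|s|^\beta\nu(ds)$. Without overflow, the final vector $\x$
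therefore satisfies
$f(\x-\Lambda\y)=O(n2^{-\beta w/2})\le\epsilon^2Kn_j$. When the concentration bound
holds, this implies $|f(\x)-f(\Lambda\y)|\le4\epsilon Kn_j$.

On these events $f(\x)\in[1,2Kn_j]$, so the promise holds, and a correct output is
within $7\epsilon Kn_j$ of $\mu_r$. The test succeeds with
$\rho=15K\epsilon/c<1$. Lemma~\ref{lem:info} and~\eqref{eq:space} give
$S=\Omega(kwL)$.

\emph{Integer streams.} The Poisson exponents have period $2\pi$. By Dirichlet's
theorem, some positive integer $q=O(2^w)$ is at distance $\eta\le2^{-w}$ from
$2\pi\Z$. Since $\pi$ has finite irrationality measure~\cite{Mahler}, we have
$\eta\ge2^{-O(w)}$. The first $\lceil2\pi/\eta\rceil$ multiples of $q$ are
$2^{-w}$-dense modulo $2\pi$ and have $O(w)$ bits. Let $[\cdot]$ round modulo
$2\pi$ to these integers. The proof then applies unchanged, and the word size grows
by a constant factor.
\end{proof}

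\begin{remark}\label{rem:stable}
With a single block the proof also applies to $f(z)=|z|^\alpha$ for
$\alpha\in(0,2]$. Here $\mu_r$ is a constant times $n_0(3-2r)^{\alpha/2}$, and no
sum over scales is needed. This recovers the bound $\Omega(kw)$ for $F_\alpha$
(cf.~\cite{KNWa,JW}) in the range~\eqref{eq:range}. By homogeneity it holds on
integer streams too.
\end{remark}

\section{The \Mellin{} Sketch}\label{sec:mellin}

\subsection{Log-Periodic Projections}

\begin{lemma}[\Mellin]\label{lem:mellin}
Fix $\alpha\in(0,2)$ and a $C^3$ function $g$ with $g,g',g'',g'''\in L^2(\R)$. Let
$h(z)=|z|^\alpha g(\ln|z|)$ and $h(0)=0$. There is a linear sketch of $O(kw)$ bits
that estimates $h(\x)$ to within $\epsilon F_\alpha(\x)$ with probability
$1-\delta$.
\end{lemma}

\begin{proof}
For $\zeta=\alpha+i\xi$ with $\xi\in\R$, we have the classical integral
\[
\int_0^\infty(1-\cos sz)\,s^{-1-\zeta}\,ds=c(\zeta)|z|^\zeta,
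\qquad c(\zeta)=\frac{\pi}{2\,\Gamma(1+\zeta)\sin(\pi\zeta/2)}.
\]
Stirling's formula gives $1/|c(\zeta)|=O((1+|\xi|)^{\alpha+1/2})$. Write
$g(u)=\int\hat g(\xi)e^{i\xi u}\,d\xi$ and $a(\xi)=\hat g(\xi)/c(\zeta)$. Since
$(1+|\xi|)^3\hat g\in L^2$ and $\alpha<2$, the Cauchy-Schwarz inequality shows that
$a$ is integrable. We may assume $a\not\equiv0$. Then
\begin{equation}\label{eq:mellin}
h(\x)=\int a(\xi)\,c(\zeta)\sum_v|\x(v)|^\zeta\,d\xi.
\end{equation}
For a phase $\varphi$, define
\begin{align*}
\psi_{\xi,\varphi}(z)
&=\int_0^\infty(1-\cos sz)\big(1+\cos(\varphi-\xi\ln s)\big)s^{-1-\alpha}\,ds\\
&=c(\alpha)|z|^\alpha+\Re\big(e^{i\varphi}c(\zeta)|z|^\zeta\big).
\end{align*}
The density is non-negative, so $\psi_{\xi,\varphi}$ is the exponent of a symmetric
L\'evy process. It satisfies $0\le\psi_{\xi,\varphi}(z)\le2c(\alpha)|z|^\alpha$.

\emph{The sketch.} Keep a constant-factor $F_\alpha$ sketch and
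$m=\Theta(\epsilon^{-2})$ independent \emph{cells}. A cell independently draws
$\xi$ with density $|a|/\|a\|_1$, a uniform $\varphi\in[0,2\pi)$, and an integer
$r\ge1$ with probability $2^{-r}$. It stores $r$ independent registers
$T_1,\dots,T_r$ of the form $\sum_v\x(v)X_1^{(v)}$, where the $X^{(v)}$ are
independent processes with exponent $\psi_{\xi,\varphi}$.

\emph{The estimator.} If the $F_\alpha$ sketch reports zero, return zero. Otherwise
use it to choose $\theta>0$ with
$2c(\alpha)\theta^\alpha F_\alpha(\x)\in[1/32,1/8]$. This succeeds with probability
$0.99$, independently of the cells, and we condition on such a $\theta$. Given
$\xi$ and $\varphi$,
\[
y:=\E(1-\cos\theta T_1)=1-e^{-\psi_{\xi,\varphi}(\theta\x)}\le1/8,
\qquad\E(1-\cos\theta T_1)^2\le2y.
\]
We remove the exponential by the standard device of sampling one term of a power
series. Let $D=\frac{2^r}r\prod_{t=1}^r(1-\cos\theta T_t)$. Then
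\[
\E(D\mid\xi,\varphi)=\sum_{r\ge1}\frac{y^r}r=\psi_{\xi,\varphi}(\theta\x),
\qquad\E(D^2\mid\xi,\varphi)\le\sum_{r\ge1}(4y)^r\le1.
\]
The cell reports
\[
\Xi=2\|a\|_1\,\frac{a(\xi)}{|a(\xi)|}\,e^{-i\varphi}\,\theta^{-\zeta}D.
\]
The average of $2e^{-i\varphi}\psi_{\xi,\varphi}(\theta\x)$ over $\varphi$ is
$c(\zeta)\theta^\zeta\sum_v|\x(v)|^\zeta$. So $\E\Xi=h(\x)$ by~\eqref{eq:mellin}.
Also $\E|\Xi|^2\le4\|a\|_1^2\theta^{-2\alpha}=O(F_\alpha(\x)^2)$. By Chebyshev's
inequality, the mean of the $m$ reports has error at most
$\epsilon F_\alpha(\x)/4$ with probability $0.99$.

\emph{Space.} With probability $0.99$ there are $O(m)$ registers and every $r$ is
$O(\log m)$. The truncation inequality for characteristic functions gives
\[
\pr(|X_1|>u)\le\frac u2\int_{-2/u}^{2/u}\big(1-e^{-\psi_{\xi,\varphi}(z)}\big)\,dz
=O(u^{-\alpha}),
\]
uniformly in $\xi$ and $\varphi$. So with probability $0.99$ all $O(mn)$
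coefficients have magnitude $2^{O(w)}$. If one of these bounds fails, abandon this
copy of the sketch.

Round the coefficients to multiples of $2^{-C'w}$. For $\x\ne0$ we have
$\theta=O(2^w)$ and $\|\x\|_1\le2^{2w}$. Each $D$ therefore changes by at most
$4^r\theta\|\x\|_12^{-C'w}$. For a large constant $C'$, each report changes by at
most $\epsilon F_\alpha(\x)/4$. Every register now has $O(w)$ bits. Return the
median of $O(\log(1/\delta))$ copies.
\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $c_\infty$ and $c_0$ be the leading constants in the definition of the indices.
Fix a smooth even function $\chi$ that is $0$ for $|z|\le1/2$ and $1$ for
$|z|\ge1$. Set
\[
h_\infty(z)=\chi(z)f(z)-c_\infty|z|^{\alpha_\infty}.
\]
For small $\eta'>0$, the function $e^{-(\alpha_\infty-\eta')u}h_\infty(e^u)$ and its
first three derivatives decay exponentially as $u\to\pm\infty$. So
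Lemma~\ref{lem:mellin} estimates $h_\infty(\x)$ to within
$\epsilon F_{\alpha_\infty-\eta'}(\x)$.

On the integers, $f=c_\infty|z|^{\alpha_\infty}+h_\infty$, and
$F_{\alpha_\infty-\eta'}(\x)\le F_{\alpha_\infty}(\x)=O(f(\x))$. Adding an
$F_{\alpha_\infty}$ sketch and rescaling $\epsilon$ gives the upper bound in (a).

Suppose $\alpha_0<\alpha_\infty$, and set $h_0=(1-\chi)f-c_0|z|^{\alpha_0}$. In the
same way, Lemma~\ref{lem:mellin} applies to $h_0$ with exponent $\alpha_0+\eta'$.
On all of $\R$,
\[
f=c_0|z|^{\alpha_0}+h_0+c_\infty|z|^{\alpha_\infty}+h_\infty.
\]
Each of the four moments can be estimated in $O(kw)$ bits to within
$\epsilon F_\alpha(\x)$, for some $\alpha\in[\alpha_0,\alpha_\infty]$. For such
$\alpha$ we have $|z|^\alpha=O(f(z))$ on $\R$. This gives the upper bound $O(kw)$.

For the matching lower bounds, let $\x$ be an integer vector and let $M$ be a
sufficiently large integer of size $\operatorname{poly}(1/\epsilon)$. Then
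$f(M\x)=(1\pm\epsilon)c_\infty M^{\alpha_\infty}F_{\alpha_\infty}(\x)$. So
Remark~\ref{rem:stable} gives $\Omega(kw)$ on integer streams, and hence on real
streams.

Finally suppose $\alpha_0>\alpha_\infty$, and choose $\beta$ strictly between them.
Then $\int_0^\infty f(z)z^{-1-\beta}\,dz$ is finite and positive. A Gaussian part
would make it infinite, so there is none. By Tonelli's theorem the integral equals
$c(\beta)\int|s|^\beta\nu(ds)$. Theorem~\ref{thm:each} gives the lower bound, and
Theorem~\ref{thm:upper}(a) matches it.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One table of subset sums estimates every L\'evy-Khintchine moment, with no
condition on the size of the moment. For constant failure probability its space is
optimal in the worst case, and it is optimal for many individual processes. For
exponents with distinct indices, the order of the two indices decides whether a
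tower is needed.

Several questions remain. For extremely small failure probabilities,
$\ln(1/\delta)>\epsilon\sqrt n$, our upper and lower bounds can differ by the ratio
of $\log(\epsilon^2n)$ to $\log(n/k)$. We have not determined the complexity of
every individual exponent. In particular, the case $\alpha_0=\alpha_\infty$ on real
streams and the Gamma process on integer streams are not covered. Lastly, the
estimator in Theorem~\ref{thm:upper}(a) integrates against $\nu$, and we make no
claim about its running time.

\end{document}
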